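\documentclass[10pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\title{The Bit Complexity of Tracking Distributed Heavy Hitters and Quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A total of $n$ items from $\{1,\dots,u\}$ arrive at $k$ sites, and a coordinator must know their heavy hitters or quantiles within error $\eps$ at all times. Yi and Zhang gave deterministic algorithms that send $O(k/\eps\cdot\log n)$ words for the $\phi$-heavy hitters or one quantile, and $O(k/\eps\cdot\log n\log^2\frac1\eps)$ words for all quantiles. Their lower bounds count messages, so in bits all three problems have a gap of at least $\log u$. We close the three gaps. For $2\eps\le\phi\le\frac12$ and $u\ge1/\phi$, the $\phi$-heavy hitters cost $\Theta(k\log n\,(\frac1\eps\log\frac1\phi+\frac1\phi\log u))$ bits, and we also obtain the tight bound for larger $\phi$ and smaller $u$. The median costs $\Theta(k/\eps\cdot\log n\log(2+\eps u))$ bits. All quantiles cost $\Theta(k/\eps\cdot\log n\,(\log u+\log^2\min\{u,\frac1\eps\}))$ bits. With words of $\Theta(\log u)=\Theta(\log n)$ bits, the last bound is $\Theta(k/\eps\cdot(\log n+\log^2\frac1\eps))$ words: the product in the earlier bound becomes a sum, and neither term can be removed.
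\end{abstract}

\section{Introduction}

Heavy hitters and quantiles are standard summaries of a data stream. When the stream is spread over many sites, the main cost of keeping them current is communication. Yi and Zhang~\cite{YZ} showed that a deterministic algorithm needs $\Theta(k/\eps\cdot\log n)$ messages for either the heavy hitters or the median. This does not say how much information has to be sent. Their algorithms put an item or a count in each message, while their lower bounds are met by messages of one bit. This paper determines the number of bits. The answer turns out to be different for heavy hitters, for one quantile, and for all quantiles.

\paragraph{The distributed streaming model.}
At most $n$ items from $U=\{1,\dots,u\}$, $u\ge2$, arrive one at a time, each at one of the sites $S_1,\dots,S_k$. We write $A_j$ for the multiset received so far by $S_j$, and $A$ for the union of these multisets. Each site has a private two-way channel to a coordinator.

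An arrival may prompt the receiving site to send a message, which opens a \emph{conversation}. The coordinator then addresses sites one at a time, each addressed site sends one reply, and this goes on until the coordinator stops. (Insisting on replies affects the cost by a constant factor only.) The coordinator must then hold a valid answer, and the next item may arrive. As in~\cite{YZ,HYZ}, there is no clock. A party acts on its \emph{view}, the sequence of arrivals and messages that it has seen. Messages are nonempty bit strings, and the \emph{cost} is their total length.

Throughout, $\eps$ is at most a sufficiently small absolute constant, and $n\ge(k/\eps)^3$. Logarithms are binary, and all hidden constants are absolute.

\paragraph{Heavy hitters and quantiles.}
A valid set of \emph{$\phi$-heavy hitters} includes every item of frequency at least $\phi|A|$ and no item of frequency below $(\phi-\eps)|A|$. Let $r(x)$ be the number of items of $A$ that are at most $x$, and define $r_j(x)$ likewise for $A_j$. An element $x\in U$ is a valid \emph{$\phi$-quantile} if
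\begin{equation}\label{eq:valid}
r(x)\ge(\phi-\eps)|A|\qquad\text{and}\qquad r(x-1)\le(\phi+\eps)|A|.
\end{equation}
The median is the case $\phi=\frac12$. To track \emph{all quantiles}, the coordinator must hold a valid $\phi$-quantile for every $\phi\in[0,1]$. These definitions are equivalent to those of~\cite{YZ}.

\paragraph{Previous works.}
Cormode et al.~\cite{CGMR} tracked all quantiles with $O(k/\eps^2\cdot\log n)$ words. Yi and Zhang~\cite{YZ} reduced this to $O(k/\eps\cdot\log n\log^2\frac1\eps)$ words, and to $O(k/\eps\cdot\log n)$ words for the heavy hitters or a single quantile. Their words have $\Theta(\log u)=\Theta(\log n)$ bits. They also proved that $\Omega(k/\eps\cdot\log n)$ messages are necessary. As far as we know, these are still the best deterministic bounds.

If errors are allowed, Huang, Yi and Zhang~\cite{HYZ} showed that the factor $k$ can be replaced by about $\sqrt k$ when $k\le1/\eps^2$. Woodruff and Zhang~\cite{WZ} proved a randomized lower bound of $\Omega(\min\{\sqrt k/\eps,1/\eps^2\})$ bits for one-shot versions of the problems. Filtser and Talmon~\cite{FT} gave deterministic bit bounds for the related problem of tracking election winners. For a single stream, Bhattacharyya, Dey and Woodruff~\cite{BDW} showed that the randomized space complexity of heavy hitters is $\Theta(\frac1\eps\log\frac1\phi+\frac1\phi\log u+\log\log n)$ bits. The first two terms will reappear below as a deterministic communication cost.

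\paragraph{Our results.}
We prove matching upper and lower bounds on the cost of deterministic tracking.
\begin{itemize}
\item \emph{Heavy hitters} (Section~\ref{sec:hh}). Let $\psi=1-\phi$ and $\ell=\min\{u,1/\phi\}$. For all $u\ge2$ and $2\eps\le\phi\le1-\eps$, the cost is
\begin{equation}\label{eq:hh}
\Theta\left(k\log n\left(\frac{\ell\phi\psi}{\eps}\log 2\ell+\frac{\ell\log u}{\log(2/\psi)}\right)\right).
\end{equation}
For $\phi\le\frac12$ and $u\ge1/\phi$ this is $\Theta(k\log n\,(\frac1\eps\log\frac1\phi+\frac1\phi\log u))$. For fixed $\phi$, it improves on~\cite{YZ} by a factor of order $\min\{\log u,1/\eps\}$.

\item \emph{One quantile} (Section~\ref{sec:median}). For all $u\ge2$, the median costs
\[\Theta\big(k/\eps\cdot\log n\,\log(2+\eps u)\big).\]
The upper bound holds for every $\phi$. The lower bound holds for every $\phi\in[2\eps,1-2\eps]$ once $u\ge\frac1\eps\log^2\frac1\eps$. So for large universes the known lower bound rises by a factor of order $\log u$.

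\item \emph{All quantiles} (Section~\ref{sec:all}). For all $u\ge2$, the cost is
\[\Theta\big(k/\eps\cdot\log n\,(\log u+\log^2\min\{u,1/\eps\})\big).\]
In the word model of~\cite{YZ} this is $\Theta(k/\eps\cdot(\log n+\log^2\frac1\eps))$ words. In particular, $O(k/\eps\cdot\log n)$ words suffice if and only if $\log^2\frac1\eps=O(\log n)$.
\end{itemize}
The lower bounds also apply to the expected cost of randomized algorithms that never err.

Several ingredients come from earlier work. Threshold counters, doubling rounds, and separators about $\eps|A|$ ranks apart are all used in~\cite{YZ}, and our Lemma~\ref{lem:step} strengthens the adversary argument given there. The tree in Section~\ref{sec:all} pushes items down like Arge's buffer tree~\cite{Arge}, and its error is bounded like that of a q-digest~\cite{SBAS}. Maga~\cite{Maga} recently proved a related offline statement: every planar probability measure has an $N$-point approximation with star discrepancy $O(\log N/N)$.

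Our last lower bound uses Riesz products in the manner of Hal\'asz~\cite{Hal}, applied to binary nets; see Bilyk and Feldheim~\cite{BF} for the connection between the two. The exponent~$2$ was suggested by an entropy estimate of Kashin and Temlyakov for functions with an integrable mixed derivative (see~\cite[Section~1]{Tem}). A bound in the uniform norm would not add up over $k$ sites, so we prove an averaged one. No result from these papers is assumed below.

\section{Tracking the Heavy Hitters}\label{sec:hh}

\subsection{The upper bound}

Assume $\eps\le\phi\le1-\eps$. The idea is to spell out the name of an item only while counting it coarsely. Precise counting is needed for few items, and these can be given short names.

\paragraph{Counters and rounds.}
A \emph{counter} for $X\subseteq U$ with \emph{precision} $\delta$ and \emph{cap} $c\le\infty$ works as follows. Let $s=\lceil\delta/k\rceil$. Site $S_j$ sends a signal for each positive multiple of $s$ reached by $|A_j\cap X|$, including those reached before the counter was started. Signals are handled one at a time. The coordinator's estimate is $s$ times the number of signals. When the estimate is at least $c$, the coordinator tells all sites to stop the counter.

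The estimate never exceeds $|A\cap X|$. While the counter runs, it falls short by at most $k(s-1)<\delta$. The number of signals is at most $\min\{k|A\cap X|/\delta,\ kc/\delta+1\}$. A signal takes $O(1)$ bits plus a tag that identifies its counter.

Time is divided into $O(\log n)$ \emph{rounds}, indexed by powers of two $m$. The first arrival starts round $1$. Round $m$ runs a counter for $U$ with precision $m$ and cap $2m$, which is always brought up to date before anything else is done. When it stops, round $2m$ begins. This costs $O(k)$ bits per round and ensures
\[m\le|A|<3m.\]
All other counters are started afresh in each round.

\paragraph{The algorithm.}
Suppose first that $\psi>1/24$. Round $m$ uses the following counters.
\begin{enumerate}
\item Each $x\in U$ has a coarse counter with precision and cap $\phi m/2$, tagged by $x$. One broadcast bit starts all of them. When the counter of $x$ stops, $x$ is broadcast and becomes a \emph{candidate}.
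\item Each candidate $x$ has a fine counter with precision $\eps m/2$ and cap $3\phi m$. Its tag is the position of $x$ in the list of candidates. Call its estimate $\hat f_x$.
\item One uncapped counter for $U$ has precision $\eps m/(2\phi)$. Call its estimate $\hat N$.
\end{enumerate}
The coordinator reports the candidates $x$ with $\hat f_x>\phi\hat N-\eps m/2$.

\paragraph{Correctness.}
An item that is not a candidate has frequency below $\phi m\le\phi|A|$. So an item $x$ of frequency at least $\phi|A|$ is a candidate. If its fine counter is running, then $\hat f_x>\phi|A|-\eps m/2$. If it has stopped, then $\hat f_x\ge3\phi m>\phi\hat N$. In both cases $x$ is reported. Conversely, a reported item has frequency greater than $\phi\hat N-\eps m/2>\phi|A|-\eps m\ge(\phi-\eps)|A|$.

\paragraph{Analysis of communication complexity.}
A round has at most $\min\{6k/\phi,u(k+1)\}=O(k\ell)$ coarse signals and at most $\min\{6/\phi,u\}=O(\ell)$ candidates. These signals and the broadcasts cost $O(k\ell\log u)$ bits. Each of the $O(\ell)$ remaining counters sends $O(k\phi/\eps)$ signals of $O(\log2\ell)$ bits. Summing over the rounds gives the bound in~\eqref{eq:hh}.

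\paragraph{Thresholds close to one.}
Now let $\psi\le1/24$. In an \emph{election} during round $m$, the coordinator obtains all frequencies with precision $m/4$ and broadcasts an item $x$ of largest estimate. This takes $O(k)$ signals and $O(k\log u)$ bits. Every $y\ne x$ has frequency at most $\frac34|A|$, since otherwise its estimate would exceed $|A|/2$. From then on at least $m/4$ items differ from $y$. Hence $y$ has frequency below $\phi|A|$ throughout every round $m'$ with $m\le m'\le m/(12\psi)$. So $O(\log n/\log(2/\psi))$ elections are enough, and only the elected item need be considered.

In round $m$, run a counter for $U\setminus\{x\}$ with precision $\eps m/2$ and cap $3\psi m$, and an uncapped counter for $U$ with precision $\eps m/(2\psi)$. Let $\hat g$ and $\hat N$ be their estimates. Report $x$ if the first counter is running and $\hat g\le\psi\hat N+\eps m/2$. This condition holds if at most $\psi|A|$ items differ from $x$. In turn, it implies that fewer than $(\psi+\eps)|A|$ items differ from $x$. The two counters cost $O(k\psi/\eps)$ bits per round.

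\begin{theorem}\label{thm:hhup}
For $\eps\le\phi\le1-\eps$, the $\phi$-heavy hitters can be tracked deterministically with
\[O\left(k\log n\left(\frac{\ell\phi\psi}{\eps}\log 2\ell+\frac{\ell\log u}{\log(2/\psi)}\right)\right)\]
bits of communication.
\end{theorem}

\subsection{The lower bound}

We start with two lemmas that serve all three problems. Fix a deterministic algorithm and a prefix of the input. After the prefix, items arrive in consecutive \emph{batches}, and a fixed \emph{schedule} says which site receives each batch. A batch includes the conversations opened by its items. The \emph{trace} of $S_j$ lists the messages on its channel after the prefix, in order, with a mark at the beginning and end of each of its own batches.

Label each transmitted bit with its direction and with whether it ends a message. Then a trace with $b$ bits and $t$ batches is a word of length $b+2t$ over nine symbols. The first lemma is the rectangle property of communication protocols, adapted to this model.

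\begin{lemma}\label{lem:paste}
Let $X,X_1,\dots,X_k$ be executions with the same prefix and schedule, such that $S_j$ has the same trace in $X_j$ as in $X$ for each $j$. If every $S_j$ is given its batches from $X_j$, then after every batch the coordinator has the same view as in $X$. This remains true if we delete the batches of sites whose traces contain no message.
\end{lemma}

\begin{proof}
We show by induction that the new execution has the messages of $X$, in the same order and in the same batches, while each $S_j$ has the view that it has at the corresponding point of $X_j$.

Inside a conversation, the coordinator acts as in $X$. If it addresses $S_j$, then by equality of traces it sends what $S_j$ receives next in $X_j$, and it gets the same reply as in $X$. Between conversations, during a batch of $S_j$, the next entry in the trace of $S_j$ is either an opening message or the end mark. The next arrivals of $X_j$ produce exactly this entry. An opening message may be triggered by a different arrival than in $X$, but no other party can see this. Finally, the arrivals at a site that never communicates do not affect any other party.
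\end{proof}

A \emph{step} after a given prefix is specified by a nonempty set $Z\subseteq U$ and a positive multiple $W$ of $k$. It has one batch for each site. For $z\in Z$, the \emph{pure} continuation gives every site $W/k$ copies of $z$. A \emph{diluted} continuation for $z$ gives $W/k$ copies of $z$ to at most $k/16$ sites. Each other site gets either nothing or $W/k$ copies of an element of $Z$ larger than $z$. The step is \emph{hard} if, for every $z\in Z$, no answer is valid both after the pure continuation and after some diluted one.

\begin{lemma}\label{lem:step}
In a hard step, the pure continuation for a uniformly random $z\in Z$ has expected cost $\Omega(k\log(|Z|+1))$.
\end{lemma}

\begin{proof}
Let $T_j(z)$ be the trace of $S_j$ in the pure continuation for $z$. Say that $S_j$ \emph{pins} $z$ if $T_j(z)$ contains a message and no $z'>z$ in $Z$ has $T_j(z')=T_j(z)$. Suppose that at most $k/16$ sites pin some $z$. Every other site can be given nothing, or a larger element with the same trace. By Lemma~\ref{lem:paste}, the coordinator gives the same answer after this diluted continuation as after the pure one. This contradicts hardness.

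So if $S_j$ pins $p_j$ elements, then $\sum_jp_j>k|Z|/16$. These $p_j$ elements have distinct traces at $S_j$, each containing at least one bit. Fewer than $9^{b+3}$ traces have at most $b$ bits, so these traces have $\Omega(p_j\log(p_j+1))$ bits in total. By convexity, the sum over $j$ is $\Omega(k|Z|\log(|Z|+1))$.
\end{proof}

To \emph{play} a step means to append the pure continuation for a uniformly random $z$. Between steps we also add padding items, all at $S_1$. The resulting input distributions do not depend on the algorithm. Hence, by fixing the coins, our lower bounds extend to randomized algorithms that never err.

Now assume $2\eps\le\phi\le1-\eps$. The \emph{odds} of an item of frequency $f$ are $f/(|A|-f)$. An item must be reported if its odds are at least $\rho^+=\phi/\psi$. It must not be reported if they are below $\rho^-=(\phi-\eps)/(\psi+\eps)$. With $\Delta=\rho^+-\rho^-=\eps/(\psi(\psi+\eps))$, we have
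\[\rho^-\ge\rho^+/4,\qquad \eps\le\Delta\le3\rho^-,\qquad \Delta/\rho^-\le2\eps/(\phi\psi)\le4.\]

\begin{lemma}\label{lem:fine}
Tracking the $\phi$-heavy hitters costs $\Omega(k\log n\cdot\frac{\ell\phi\psi}{\eps}\log2\ell)$ bits.
\end{lemma}

\begin{proof}
Let $L=\max\{1,\lfloor\ell/4\rfloor\}$ and $\rho=\rho^--\Delta/6\ge\rho^-/2$. If $L\ge2$ then $\phi\le1/8$, so in all cases $(L-1)\rho^+\le2/7$.

The input consists of cycles. A cycle has an integer parameter $g\ge10k/\eps$, so that $\Delta g\ge10k$. At its start, $A$ consists of $f=\lfloor\rho g\rfloor$ copies of each of $1,\dots,L$ and $g-(L-1)f$ copies of $u$. Choose a multiple $W$ of $k$ in $[\frac32\Delta g,2\Delta g]$. Play $\lceil L/2\rceil$ steps, where $Z$ consists of the elements of $\{1,\dots,L\}$ not yet chosen in this cycle.

Before any of these steps, each $z\in Z$ has frequency $f$, and between $g$ and $g+(L-1)W/2$ items differ from it. After the pure continuation $z$ must be reported, because
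\[\rho^+\big(g+(L-1)W/2\big)-f\le\tfrac76\Delta g+1+W/7\le W.\]
After a diluted continuation its odds are at most $(f+W/16)/g\le\rho+\Delta/8<\rho^-$. So every step is hard. Since $|Z|\ge L/2$, the cycle has expected cost $\Omega(k\ell\log2\ell)$.

The next cycle has $g'=g+\lceil3\Delta g/\rho\rceil$ and $f'=\lfloor\rho g'\rfloor$. Its starting state can be reached by padding, because $f'-f\ge3\Delta g-1\ge W$ and $(L-1)(f'-f)\le2(L-1)\rho(g'-g)\le g'-g$. Also $g'/g\le1+13\eps/(\phi\psi)$, and a cycle starts with at most $g/\psi\le g/\eps$ items. So $g$ may grow from $\lceil10k/\eps\rceil$ to $\eps n$, which is a factor $\Omega(n^{1/3})$. This allows $\Omega(\phi\psi/\eps\cdot\log n)$ cycles.
\end{proof}

\begin{lemma}\label{lem:coarse}
Tracking the $\phi$-heavy hitters costs $\Omega(k\log n\cdot\ell\log u/\log(2/\psi))$ bits.
\end{lemma}

\begin{proof}
If $u<32/\phi$, then $\log u=O(\log2\ell)$ and Lemma~\ref{lem:fine} applies, as $\phi\psi/\eps\ge\frac12$. Otherwise $\ell=1/\phi$. Start with $\lceil k/\eps\rceil$ arbitrary items. When $|A|=N$, let $Z$ be the set of elements of frequency at most $\phi N/16$, so that $|Z|\ge u/2$. Let $W$ be a multiple of $k$ in $[\rho^+N,2\rho^+N]$.

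After the pure continuation, $z$ has odds at least $\rho^+$. After a diluted one, its odds are at most $(\phi/16+\rho^+/8)/(15/16)\le\rho^+/5<\rho^-$. So the step is hard and costs $\Omega(k\log u)$. It multiplies $|A|$ by at most $1+2\phi/\psi\le2/\eps$. Since $\log(1+2\phi/\psi)=O(\phi\log(2/\psi))$, we can play $\Omega(\log n/(\phi\log(2/\psi)))$ such steps.
\end{proof}

The two lemmas together match Theorem~\ref{thm:hhup}.

\begin{theorem}
For $2\eps\le\phi\le1-\eps$, the deterministic bit complexity of tracking the $\phi$-heavy hitters is given by~\eqref{eq:hh}.
\end{theorem}

\paragraph{Remark.}
For $\psi\le1/24$, our algorithm sends $O(k\psi/\eps\cdot\log n)$ messages. The lower bound of $\Omega(k/\eps\cdot\log n)$ messages, stated in~\cite{YZ} for all $\phi>3\eps$, therefore requires $\phi$ to be bounded away from~$1$.

\section{Tracking the Median}\label{sec:median}

\subsection{The upper bound}

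The algorithm works for any $\phi\in[0,1]$. It compares an element with the current quantile using $O(k)$ bits, and it makes an amortized $O(\log(2+\eps u))$ comparisons each time the answer is revised.

We use the rounds of Section~\ref{sec:hh}. In the rounds with $m<6k/\eps$, every item is forwarded. This costs $O(k/\eps\cdot\log u)$ bits in all, which is within our bound because $\log u\le\log\frac1\eps+\log(2+\eps u)$. For a later round, put
\[\sigma=\lfloor\eps m/(6k)\rfloor,\qquad g_j(x)=\lfloor r_j(x)/\sigma\rfloor,\qquad g(x)=\sum_jg_j(x),\qquad\tau=\lceil\phi\,g(u)\rceil.\]
Then $\sigma g(x)\le r(x)<\sigma(g(x)+k)$ and $g(u)\le36k/\eps$.

Site $S_j$ sends a signal whenever $g_j(u)$ increases. After every $k$ signals the coordinator performs an \emph{update}, so a round has at most $36/\eps$ updates. A site that sends $d$ signals between two updates receives fewer than $(d+1)\sigma$ items in that time. Hence, from one update to the next, fewer than $2k\sigma$ items arrive, each $g(x)$ grows by at most $2k$, and $\tau$ grows by at most $k$.

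At an update, call $x\in U$ \emph{low} if $g(x)<\tau-2k$, \emph{high} if $g(x-1)>\tau+2k$, and \emph{good} otherwise. The low elements form an initial segment of $U$, and the high elements form a final segment. The element $y^*=\min\{x\in U:g(x)\ge\tau\}$ is good. Every good $x$ satisfies
\[r(x)\ge\phi|A|-3k\sigma\qquad\text{and}\qquad r(x-1)\le\phi|A|+4k\sigma.\]
Since $6k\sigma\le\eps|A|$, a good element satisfies~\eqref{eq:valid} until the next update. It therefore suffices to find one at each update.

The coordinator keeps the following information.
\begin{itemize}
\item The answer $M$, known to all sites.
\item An integer \emph{anchor} $c_j$ for each site, known to that site. At the end of each update, $g_j(M-1)\le c_j\le g_j(M)$, and $c=\sum_jc_j$ satisfies $|c-\tau|\le2k$. Such anchors exist whenever $M$ is good.
\item A set of \emph{markers} in $U$ that contains $M$ and is known to all sites. The closed interval between any two consecutive markers contains at least $k\sigma$ items.
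\end{itemize}

\paragraph{Initialization.}
At the start of the round each site sends its function $g_j$. To do so it cuts $U$ into $O(1/\eps)$ blocks of length at most $\lceil\eps u\rceil$. For each block it sends the number of unit jumps of $g_j$ in unary, followed by their offsets. The coordinator sets $M=y^*$, makes it the only marker, and sends out $M$ and the anchors, the latter in unary. The total cost is $O(k/\eps\cdot\log(2+\eps u))$.

\paragraph{Comparing an element with the quantile.}
At the beginning of an update, $|c-\tau|\le3k$. Let
\[P(x)=\sum_j\max\{g_j(x)-c_j,0\},\qquad Q(x)=\sum_j\max\{c_j-g_j(x),0\},\]
so that $g(x)=c+P(x)-Q(x)$. The anchor inequalities from the previous update give
\begin{equation}\label{eq:PQ}
Q(x)=0\ \text{ if }x\ge M,\qquad P(x)\le2k\ \text{ if }x<M.
\end{equation}
To \emph{probe} an element $x$ known to all sites, the coordinator collects the terms of $P(x)$ and of $Q(x)$ in unary, one unit at a time. It stops each sum if it reaches $8k$. If neither does, it knows $g(x)$. If $P(x)\ge8k$, then~\eqref{eq:PQ} gives $g(x)\ge c+8k>\tau+2k$. If $Q(x)\ge8k$, then~\eqref{eq:PQ} gives $g(x)\le c-6k<\tau-2k$.

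Thus $O(k)$ bits suffice to compare $g(x)$ with $\tau-2k$, $\tau$ and $\tau+2k$, and to broadcast the outcomes. Probes at $x$ and $x-1$ tell whether $x$ is low, good or high. Because outcomes are broadcast, the sites can follow the search below without being sent any element.

\paragraph{Maintaining the answer and the markers.}
Starting from $M$, walk along the markers, to the right if $M$ is low and to the left if it is high. Treat $0$ as an extra low marker and $u+1$ as an extra high marker. If the walk meets a good marker, that marker is the new answer.

Otherwise the walk finds consecutive markers $p<p'$ with $p$ low and $p'$ high, and then $p<y^*<p'$. Locate $y^*$ by doubling searches from both ends in alternation, followed by a binary search. This takes $O(1+\log d)$ probes, where $d=\min\{y^*-p,p'-y^*\}$. The element $y^*$ becomes a marker and the new answer. The markers remain well spaced: if $p\in U$ then $r(p)<\sigma(\tau-k)\le r(y^*)-k\sigma$, and if $p'\in U$ then $r(p'-1)>\sigma(\tau+2k)>r(y^*-1)+k\sigma$.

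The walk visits only $O(1)$ markers. Indeed, $r(M)\ge\sigma c\ge\sigma(\tau-3k)$, so for a low $p>M$ the interval $(M,p]$ has fewer than $2k\sigma$ items. Likewise $r(M-1)<\sigma(c+3k)\le\sigma(\tau+6k)$, so for a high $p<M$ the interval $[p,M)$ has fewer than $4k\sigma$ items. An interval with $2i$ markers has at least $ik\sigma$ items.

To bound the searches, consider the markers inserted during the round with $d\ge2^a$. They are at least $2^a$ apart from each other and from $0$, so there are at most $u/2^a$ of them. The total number of probes in searches is therefore
\[O\Big(\sum_{a\ge0}\min\{36/\eps,\ u/2^a\}\Big)=O\big(\tfrac1\eps\log(2+\eps u)\big).\]

\paragraph{Maintaining the anchors.}
Let $M'$ be the new answer. Each site moves $c_j$ to the nearest point of $[g_j(M'-1),g_j(M')]$ and reports the change in unary. The total movement is $P(M'-1)+Q(M')$. By~\eqref{eq:PQ} and because $M'$ is good, the first term is at most $5k$ and the second at most $7k$. Now $|c-\tau|\le15k$. The coordinator then asks the sites in turn to move their anchors within these intervals, one unit at a time, until $|c-\tau|\le2k$. This succeeds because $M'$ is good, and it costs $O(k)$ bits.

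A round thus costs $O(k/\eps\cdot\log(2+\eps u))$ bits.

\begin{theorem}
For any $\phi\in[0,1]$, the $\phi$-quantile can be tracked deterministically with $O(k/\eps\cdot\log n\log(2+\eps u))$ bits of communication.
\end{theorem}

\subsection{The lower bound}

First consider the median when $\eps u<4$. If the item $1$ has frequency at least $(\frac12+2\eps)|A|$, it is the only valid median. If its frequency is below $(\frac12-\eps)|A|$, it is not valid. So a median algorithm decides whether to report $1$ as a heavy hitter with threshold $\frac12+2\eps$ and error $3\eps$. For these parameters the proof of Lemma~\ref{lem:fine} has $L=1$ and uses only this decision. It gives $\Omega(k/\eps\cdot\log n)$, as required.

For larger universes, we push the quantile through a sequence of blocks and make the sites locate it within each block. By symmetry, let $2\eps\le\phi\le\frac12$. Put
\[\lambda=\log(1/\phi),\qquad\nu=\lceil\lambda/\eps\rceil,\qquad B=\lfloor(u-2)/\nu\rfloor,\qquad\theta=\phi-\tfrac32\eps\ge\phi/4.\]
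Assume $B\ge1$, and fix $\nu$ adjacent blocks of $B$ consecutive elements in $\{2,\dots,u-1\}$. The input consists of \emph{sweeps}. At the start of a sweep, $r(u-1)\le\theta|A|$ and each block contains at most $\eps|A|/4$ items. Initially $A$ consists of $\lceil4k/\eps\rceil$ copies of $u$.

A sweep visits the blocks from right to left. At a block $Z$, add copies of $1$ for as long as $r(\max Z)\le\theta|A|$ stays true. Let $N$ be the resulting size of $A$. Then $r(\max Z)>\theta N-1$, and $Z$ has at most $\eps N/4$ items. Therefore
\[(\phi-2\eps)N\le r(x)\le\theta N\qquad\text{for }\min Z-1\le x\le\max Z.\]
Play a step with this $Z$ and a multiple $W$ of $k$ in $[7\eps N,7.5\eps N]$. After the pure continuation,
\[r(z)\ge(\phi-2\eps)N+W>(\phi+\eps)(N+W),\]
so every valid answer is at most $z$. After a diluted continuation, $r(z)\le\theta N+W/16<(\phi-\eps)N$, so every valid answer exceeds $z$. The step is hard and costs $\Omega(k\log(B+1))$.

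It remains to count the steps. At the next block $Z'$, the difference $\theta|A|-r(\max Z')$ starts between $0$ and $\eps N/2+W/2$. Each copy of $1$ lowers it by at least $\frac12$, so at most $9\eps N$ copies are added. The padding at the first block of a sweep at most doubles $|A|$. When a sweep ends, each block has at most $8\eps|A|$ items. We then add copies of $u$ until $|A|$ has been multiplied by $\lceil32/\phi\rceil$, which restores the conditions for a new sweep. Altogether, the first $t$ steps multiply $|A|$ by at most
\[2\,(1+17\eps)^t\,(2\lceil32/\phi\rceil)^{t/\nu}=2^{O(1+\eps t)}.\]
Hence $\Omega(\frac1\eps\log n)$ steps can be played.

Finally, $B+1\ge\eps u/(4\lambda)$. For the median with $\eps u\ge4$, we have $\lambda=1$ and $B\ge1$. For general $\phi$ with $\eps u\ge\log^2\frac1\eps$, we have $\lambda\le\sqrt{\eps u}$, and again $B\ge1$. In both cases $\log(B+1)=\Omega(\log(2+\eps u))$.

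\begin{theorem}
For every $u\ge2$, tracking the median deterministically requires $\Omega(k/\eps\cdot\log n\log(2+\eps u))$ bits. If $u\ge\frac1\eps\log^2\frac1\eps$, the same holds for the $\phi$-quantile for every $\phi\in[2\eps,1-2\eps]$.
\end{theorem}

\section{Tracking All Quantiles}\label{sec:all}

\subsection{The upper bound}

Each site $S_j$ independently keeps the coordinator supplied with a nondecreasing function $\hat r_j$ such that
\begin{equation}\label{eq:rank}
r_j(x)-\eps|A_j|\le\hat r_j(x)\le r_j(x)\qquad\text{for all }x\in U.
\end{equation}
With $\hat r=\sum_j\hat r_j$, the least $x$ with $\hat r(x)\ge\phi\,\hat r(u)$ satisfies~\eqref{eq:valid}.

Let $h=\lceil2\log\min\{u,100/\eps\}\rceil\ge2$. The site uses its own rounds, in which $m\le|A_j|<2m$ for a power of two $m$. While $m<3h/\eps$, it forwards every item. In later rounds it sets $\sigma=\lfloor\eps m/(3h)\rfloor$, so that $\eps m/6\le h\sigma\le\eps m/3$.

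\paragraph{The data structure.}
The site keeps a full binary tree whose leaves partition $U$ into intervals. Each node represents the union of the intervals below it. The tree is balanced as an AVL tree, so its height is at most twice the logarithm of the number of leaves. We show below that there are at most $\min\{u,100/\eps\}$ leaves, so the height is at most $h$.

Every item of $A_j$ is either in a \emph{pool} or stored at a node whose interval contains it. Stored items are grouped into \emph{packets} of exactly $\sigma$ items. Between messages, the following hold.
\begin{enumerate}
\item The pool has fewer than $h\sigma$ items.
\item An internal node has at most one packet.
\item A leaf whose interval is not a single element has fewer than $h$ packets.
\end{enumerate}
The coordinator knows the tree and the number of packets at each node. It lets $\hat r_j(x)$ be the number of items stored at nodes whose intervals lie inside $[1,x]$.

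An item that is at most $x$ and is not counted is either in the pool or at a node whose interval contains both $x$ and $x+1$. These nodes lie on one path from the root. So fewer than $3h\sigma\le\eps m$ items are missed, which proves~\eqref{eq:rank}.

\paragraph{Maintaining the packets.}
A round starts with a single empty leaf and all of $A_j$ in the pool. Whenever the pool has at least $h\sigma$ items, the site \emph{flushes} it. That is, it repeatedly takes $\sigma$ items from the pool and inserts them at the root as a packet, until fewer than $\sigma$ remain.

A packet that reaches a leaf or an empty internal node stays there. If it reaches an occupied internal node, that node now has $2\sigma$ items, and at least $\sigma$ of them lie in the interval of one child. The node passes $\sigma$ of these to that child as a packet and keeps the rest. An insertion thus follows a single downward path, and $O(h)$ bits describe it.

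\paragraph{Maintaining the leaves.}
When a leaf $[a,b]$ with $a<b$ receives its $h$th packet, the site splits it. It chooses a \emph{pivot} $y$ such that each of $[a,y]$ and $[y,b]$ contains at least half of the items stored there, and it sends $y$. It then makes $\{y\}$ a leaf by at most two \emph{cuts}, each of which divides one leaf into two.

Before a cut, all packets on the path from the root to that leaf are returned to the pool. There are at most $2h$ of them. The leaf then gets two children, and the tree is rebalanced. The rotations of an AVL insertion involve only nodes on this path, and these are empty. All other nodes keep their intervals. The flush continues after the split.

Consider two consecutive pivots $p<p'$. The later one was chosen in a leaf that did not contain the earlier one, so $[p,p']$ contains at least $h\sigma/2\ge\eps m/12$ items. Each item lies in at most two such intervals. Hence a round has at most $1+48/\eps$ pivots and at most $100/\eps$ leaves, as claimed. In particular, every flush terminates.

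\paragraph{Analysis of communication complexity.}
Each split returns at most $4h$ packets to the pool. A round therefore has at most $2m/\sigma+4h(1+48/\eps)=O(h/\eps)$ insertions. Together with the pivots, they cost $O((h^2+\log u)/\eps)$ bits. A whole flush is sent as one message, and at least $(h-1)\sigma\ge\eps m/12$ items arrive between flushes in the same round. So a round has $O(1/\eps)$ messages. The items forwarded at the beginning add $O(h/\eps)=O(\frac1\eps\log n)$ messages of $O(\log u)$ bits.

\begin{theorem}
All quantiles can be tracked deterministically with $O(k/\eps\cdot\log n)$ messages, of total length
\[O\big(k/\eps\cdot\log n\,(\log u+\log^2\min\{u,1/\eps\})\big)\]
bits. The coordinator does not need to send anything.
\end{theorem}

Since the number of messages is $O(k/\eps\cdot\log n)$, the word bound in the introduction holds even if each message is rounded up to a whole number of words.

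\subsection{The lower bound}

Suppose that one answer for all quantiles is valid for both $A$ and $A'$, with rank functions $r$ and $r'$. Then
\begin{equation}\label{eq:sep}
\left|\frac{r(x)}{|A|}-\frac{r'(x)}{|A'|}\right|\le2\eps\qquad\text{for all }x.
\end{equation}
Otherwise, take $\phi$ midway between the two fractions. By~\eqref{eq:valid}, a valid $\phi$-quantile is at most $x$ for one multiset and greater than $x$ for the other.

\begin{lemma}\label{lem:logu}
Tracking all quantiles costs $\Omega(k/\eps\cdot\log n\log u)$ bits.
\end{lemma}

\begin{proof}
Start with $\lceil k/\eps\rceil$ copies of $u$. When $|A|=N$, play a step with $Z=\{1,\dots,u-1\}$ and a multiple $W$ of $k$ in $[8\eps N,9\eps N]$, and then add $W$ copies of $u$. Before each step, the number $G$ of items larger than $z$ is at least $N/2$. The fraction of items larger than $z$ becomes $G/(N+W)$ after the pure continuation, and at least $G/(N+W/16)$ after a diluted one. The difference is at least $3.75\eps/(1+9\eps)^2>2\eps$, so the step is hard by~\eqref{eq:sep}. There is room for $\Omega(\frac1\eps\log n)$ steps.
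\end{proof}

For the other term, we regard the history of a site as a set of points in the plane, with coordinates time and value. We construct a random history such that any short description of it leaves a typical rank uncertain.

\paragraph{A random permutation.}
Let $h\ge2$ now denote an even integer, and let $K=2^h$. We choose a permutation $\pi$ of $\{0,\dots,K-1\}$ and represent it by the points $\big((t+\frac12)/K,(\pi(t)+\frac12)/K\big)$ in the unit square. For $0\le i<h$, a \emph{box of level $i$} is a product $I\times J$ of dyadic intervals with $|I|=2^{i+1}/K$ and $|J|=2^{-i}$. Each level has $K/2$ boxes, which tile the square.

The bits of the values $\pi(t)$ are chosen from the most significant down. After $i$ bits, each $i$-bit prefix occurs exactly once in each dyadic block of $2^i$ times. So each box $R=I\times J$ of level $i$ has two points, one in each half of $I$. A sign $s_R$ determines their next bits. If $s_R=1$, the earlier point goes to the lower half of $J$ and the later point to the upper half. If $s_R=-1$, they go the other way. This preserves the invariant.

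At odd levels all signs are $1$. At even levels they are independent and uniform, which gives $D=Kh/4$ random signs. For $q\in[0,1]^2$, let $F_\pi(q)$ be the number of points that are at most $q$ in both coordinates.

\begin{lemma}\label{lem:width}
Let $T$ be a function of $\pi$ with entropy $H(T)\le Kh/128$. Let $F^+(q)$ and $F^-(q)$ be the maximum and minimum of $F_{\pi'}(q)$ over all possible $\pi'$ with $T(\pi')=T(\pi)$. Then
\[\E\int_{[0,1]^2}(F^+-F^-)\,dq\ge2^{-22}h.\]
\end{lemma}

\begin{proof}
Only boxes of even level are used below.

\emph{Test functions.} Let $\omega$ take the values $-1,1,1,-1$ on the four quarters of $[0,1)$, and put $\Lambda(y)=\int_y^1\omega$. Then $|\Lambda(y)|$ is the distance from $y$ to $\{0,\frac12,1\}$, which is at most $\frac14$. Also $\Lambda\ge0$ on the first half of the interval and $\Lambda\le0$ on the second. Let $\omega_I$ and $\Lambda_I$ be these functions with the argument rescaled to $I$, and zero outside $I$. For a rectangle $R=I\times J$ put $\omega_R(t,x)=\omega_I(t)\omega_J(x)$. Since $\omega$ has mean zero,
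\begin{equation}\label{eq:coef}
\int F_\pi\,\omega_R=|R|\sum_{(t,x)}\Lambda_I(t)\Lambda_J(x),
\end{equation}
where the sum is over the points of $\pi$ in $R$. If $R$ is a box, both terms have the sign $s_R$. So the integral equals $\frac2Ks_RX_R$, where $X_R\ge0$ is the sum of their absolute values.

At any one level, each coordinate of the points runs through all $K$ cell centers. Hence at most $K/8$ points have $|\Lambda_I|<1/32$ in their box, and at most $K/8$ have $|\Lambda_J|<1/32$. For every $\pi$, it follows that at least $3D/4$ boxes have $X_R\ge2^{-10}$.

\emph{Most signs remain unpredictable.} Fix an order of the $D$ boxes. Let $b_R$ be the conditional expectation of $s_R$ given $T$ and the earlier signs, and let $a_R=s_R-b_R$. A sign with mean $b$ has entropy at most $1-b^2/2$. So the chain rule gives
\[D-H(T)\le\sum_R\big(1-\E b_R^2/2\big),\qquad\text{and hence}\qquad\sum_R\E b_R^2\le D/16.\]
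By Cauchy--Schwarz, $\sum_R\E|b_R|\le D/4$.

Let $G_i=\sum a_R\omega_R$, summed over the boxes of level $i$. Then $|G_i|\le2$. Since $a_Rs_R\ge1-|b_R|\ge0$,
\begin{equation}\label{eq:first}
\E\sum_i\int F_\pi G_i=\frac2K\,\E\sum_Ra_Rs_RX_R\ge\frac2K\cdot2^{-10}\Big(\frac{3D}4-\frac D4\Big)=2^{-12}h.
\end{equation}

\emph{Riesz products.} Let $\gamma=2^{-10}$ and $\Psi^\pm=\prod_i(1\pm\gamma G_i)\ge0$. Given $T$, the $a_R$ are martingale differences, so any nonempty product of distinct $a_R$ has conditional mean zero. Thus $\E[\Psi^\pm(q)\mid T]=1$ for each $q$. The functions $F^\pm$ are determined by $T$, and $F^-\le F_\pi\le F^+$. Therefore
\begin{equation}\label{eq:riesz}
\E\int(F^+-F^-)=\E\int(F^+\Psi^+-F^-\Psi^-)\ge\E\int F_\pi(\Psi^+-\Psi^-).
\end{equation}
Expand the two products. By~\eqref{eq:first}, the linear terms contribute at least $2\gamma2^{-12}h$.

\emph{Higher terms.} Let $V$ be a set of even levels with minimum $i_0$ and maximum $i_0+2d$, where $d\ge1$. Tile the square by dyadic rectangles $I\times J$ with $|I|=2^{i_0+1}/K$ and $|J|=2^{-i_0-2d}$. For $i\in V$ with $i>i_0$, the interval $I$ lies within a quarter of a time interval of level $i$. For $i<i_0+2d$, the interval $J$ lies within a quarter of a value interval of level $i$. Hence on each tile, $\prod_{i\in V}G_i$ is $\omega_{I\times J}$ times a constant of absolute value at most $2^{|V|}$. Summing~\eqref{eq:coef} over the tiles, which contain $K$ points in all, gives
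\[\Big|\int F_\pi\prod_{i\in V}G_i\Big|\le2^{|V|}\cdot\frac{2\cdot4^{-d}}K\cdot\frac K{16}=2^{|V|}\,4^{-d}/8.\]
So the terms of degree at least two in each product contribute, in absolute value, at most
\[\frac h2\sum_{d\ge1}(2\gamma)^2(1+2\gamma)^{d-1}\,4^{-d}/8\le\gamma^2h/8.\]
The right side of~\eqref{eq:riesz} is thus at least $2\gamma2^{-12}h-\gamma^2h/4=2^{-22}h$.
\end{proof}

\begin{lemma}\label{lem:logsq}
Tracking all quantiles costs $\Omega(k/\eps\cdot\log n\log^2\min\{u,1/\eps\})$ bits.
\end{lemma}

\begin{proof}
Let $h$ be the largest even integer with $K=2^h\le\min\{u,1/\eps\}$, and let $C=2^{25}$. If $h<2C$, the claim follows from Lemma~\ref{lem:logu}. Otherwise, start with $\lceil kh/\eps\rceil$ arbitrary items and continue in phases.

Consider a phase that starts with $|A|=N$, and let $w=\lceil C\eps N/(kh)\rceil$. Draw a fresh permutation $\pi$ as above. For $t=0,\dots,K-1$, give each site in turn a batch of $w$ copies of $\pi(t)+1$. The phase adds $kwK\le2C\eps KN/h\le N$ items. So there is room for $\Omega(h\log n/(\eps K))$ phases. It suffices to show that each has expected cost $\Omega(kKh)$, whatever the input before it.

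Let $T_j(\pi)$ be the trace of $S_j$ in the phase. Define $F_j^\pm$ from $T_j$ as in Lemma~\ref{lem:width}. Fix $\pi$ and $q$, and form two inputs. In the first, each $S_j$ follows a permutation that has trace $T_j(\pi)$ and attains $F_j^+(q)$. In the second, it follows one that has this trace and attains $F_j^-(q)$. By Lemma~\ref{lem:paste}, the coordinator has the same view on both inputs after every batch.

The point $q$ specifies a number of completed values of $t$ and an element $x$. At that moment the two inputs have the same size, at most $2N$, and their values of $r(x)$ differ by $w\sum_j(F_j^+(q)-F_j^-(q))$. So~\eqref{eq:sep} gives
\[\sum_j\big(F_j^+(q)-F_j^-(q)\big)\le4\eps N/w\le2^{-23}kh.\]
Average this over $\pi$ and $q$. By Lemma~\ref{lem:width}, at least $k/2$ sites have $H(T_j)>Kh/128$.

Let $\beta_j$ be the number of bits on the channel of $S_j$ in the phase. Its trace is a word of length $\beta_j+2K$ over nine symbols. Adding an end symbol gives a prefix-free code, so $H(T_j)\le4(\E\beta_j+2K+1)$. Hence $\E\beta_j=\Omega(Kh)$ for at least half of the sites.
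\end{proof}

Lemmas~\ref{lem:logu} and~\ref{lem:logsq} give the matching bound.

\begin{theorem}
For every $u\ge2$, tracking all quantiles deterministically requires
\[\Omega\big(k/\eps\cdot\log n\,(\log u+\log^2\min\{u,1/\eps\})\big)\]
bits, even with two-way communication.
\end{theorem}

\section{Open Problems}

Our lower bounds rely on the algorithm never making an error. We do not determine the number of bits needed when a small failure probability is allowed, where hashing can shorten the names of items. For a single quantile, we leave open the case in which $\phi$ is close to $0$ or $1$ and $u<\frac1\eps\log^2\frac1\eps$. Finally, our sites store all of their items, whereas the algorithms of~\cite{YZ} can be run in small space. It would be useful to know the least space per site that is compatible with the optimal communication.

\end{document}
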